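\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Qpb}{\overline{\mathbf{Q}}_p}
\newcommand{\Zpb}{\overline{\mathbf{Z}}_p}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Gg}{\mathcal{G}}
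\newcommand{\cc}{\mathcal{C}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\crs}{\mathrm{cr}}
\newcommand{\sst}{\mathrm{st}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\unr}{unr}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Wh}{Wh}

\title[Deformation rings for $\PGL_n$ at every prime]
{Potentially semi-stable deformation rings for $\PGL_n$ and types for
$\SL_n$, at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the Breuil-Mézard conjecture for $\PGL_n$ from the conjecture for
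$\GL_n$ at every prime $p$, including the primes dividing $n$, and we prove
the converse when $n$ is prime to $q-1$. In particular the conjecture holds
for $\PGL_2$ over $\Q_2$. The proof rests on two unconditional results: an
integral comparison of deformation rings for any quotient of a split
reductive group by a central torus, and an inertial Langlands correspondence
for $\SL_n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a finite extension $K$ of $\Q_p$, with residue field $k$
of cardinality $q$. The Breuil-Mézard conjecture (\cite{BM}, \cite{EG14},
\cite{EG23}) predicts the cycles of the special fibers of Kisin's potentially
semi-stable deformation rings for $\GL_n$ (\cite{Kis08}) from the reduction
modulo $p$ of certain representations of $\GL_n(\O_K)$. It is a theorem for
$\GL_2$ over $\Q_p$. There are partial results in other cases, for instance
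\cite{GK14} and more recently \cite{BLL}.

Such rings exist for every reductive group (\cite{Bal}, \cite{BG}). Their
cycles have been studied for small Hodge types and trivial or tame inertial
types (\cite{Bar}, \cite{FL}, \cite{Gcr}). The work closest to ours is that of
David and Rozensztajn \cite{DR}, where all types are allowed. Assuming that
$p\nmid n$, they compare the rings for $\PGL_n$ and $\GL_n$, formulate a
conjecture for $\PGL_n$, and deduce it from the conjecture for $\GL_n$. The
purpose of this article is to remove the assumption on $p$. Three problems
have to be solved.

The first concerns the rings. If $p\mid n$, a projective deformation need not
have a lift with given reduction and determinant, and such a lift is never
unique. We show that the rings for $\PGL_n$ are, integrally, the invariants of
a finite $p$-group acting on a union of deformation spaces for $\GL_n$ (Theorem
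\ref{rings}). This gives an exact formula for the cycles (Theorem
\ref{cycles}). Both results hold for the quotient of any split reductive group
by a central torus. The idea of dividing by a diagonalizable group of twists
comes from Khare and Wintenberger \cite{KW}. Unrestricted deformation rings
are compared along central extensions by Pa\v{s}k\=unas and Quast \cite{PQ},
and the effect of central isogenies on multiplicities for $\ell\neq p$ is
studied by Cotner \cite{Cot}.

The second problem is that our formula has a denominator, the number of
characters that fix the inertial type. This number can now be divisible by
$p$, and it must be accounted for on the automorphic side. We prove that the
Schneider-Zink types occurring in the conjecture restrict to $\SL_n(\O_K)$
without multiplicity, with exactly that number of constituents (Theorem
\ref{multone}). The constituents give an inertial Langlands correspondence for
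$\SL_n$ (Theorem \ref{inertialLL}). Such a correspondence was not available in
\cite{DR}, where a substitute is defined in characteristic $p$. Types for
$\SL_n$ on smaller compact subgroups are constructed in \cite{BK93b} and
\cite{GR}, and Latham \cite{Lat} obtained an inertial correspondence for
essentially tame supercuspidal representations.

The third problem is present for all $p$. Two inertial types for $\GL_n$ with
the same projectivization need not differ by a character of the Weil group. We
therefore work with a slightly finer notion of type for $\PGL_n$. Some
statements of \cite{DR} need this correction (see Remark \ref{correction}).

With these results we state a conjecture for $\PGL_n$ (Conjecture
\ref{conj}), covering both potentially crystalline and potentially semi-stable
deformations, and we prove the following (Theorems \ref{main} and \ref{Qp}).

\begin{theo*}
Let $p$, $n$ and $K$ be arbitrary. Let $\ov\rho$ be a continuous
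representation of the absolute Galois group of $K$ in $\PGL_n(\ov\F_p)$, and
let $\ov r$ be any lift of $\ov\rho$ to $\GL_n(\ov\F_p)$.
\begin{enumerate}
\item The Breuil-Mézard conjecture for $\ov r$ implies the conjecture for
$\ov\rho$.
\item If $\gcd(n,q-1)=1$, for example if $n$ is a power of $p$, the two
conjectures are equivalent.
\item The conjecture for $\ov\rho$ holds if $n=2$ and $K=\Q_p$, including for
$p=2$.
\end{enumerate}
\end{theo*}

We prove (1) more generally for all split groups of type $A$ with connected
center. We do not prove the conjecture for $\PGL_n$ unconditionally in general.
By (2), doing so would settle the conjecture for $\GL_n$ whenever
$\gcd(n,q-1)=1$.

\subsection{Plan of the article}

Section \ref{lifts} is about lifts along a central torus, and introduces
refined inertial types. Section \ref{defrings} compares the deformation rings
and their cycles. Section \ref{types} constructs the types for $\SL_n$. The two
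sides are put together in Section \ref{BM}.

\subsection{Notation}

We write $\Gamma_K\supset W_K\supset I_K$ for the absolute Galois group, the
Weil group and the inertia group of $K$. Class field theory and Hodge-Tate
weights are normalized as in \cite{DR}. The smooth characters of
$\O_K^\times$ are identified with the smooth characters of $I_K$ that extend to
$W_K$. The unramified character with value $z$ at a geometric Frobenius is
$\unr(z)$.

Our coefficient field $E$ is a finite extension of $\Q_p$, which we enlarge
when needed. It has ring of integers $\O$, uniformizer $\varpi$ and residue
field $\F$. All Galois representations are continuous and all deformations are
framed. The symbol $\star$ stands for $\crs$ or $\sst$, and a
$\star$-representation is a potentially crystalline or a potentially
semi-stable representation accordingly. For Hodge types, inertial types and
their functoriality in the group we refer to \cite[\S2]{DR}.

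Let $\tG$ be a split connected reductive group over $\O$, let $S$ be a central
subtorus, and let $u:\tG\to G=\tG/S$ be the projection. We fix a homomorphism
$\nu$ from $\tG$ to a split torus $S'$ such that $\nu_{|S}$ is an isogeny. Let
$\mu$ be the kernel of $\nu_{|S}$, and let $p^a$ be the $p$-part of its order.
Then $(u,\nu):\tG\to G\times S'$ is a central isogeny with kernel $\mu$. The
main example is
\[
\tG=\GL_n,\qquad G=\PGL_n,\qquad \nu=\det,\qquad \mu=\mu_n .
\]

\section{Lifts along a central torus}
\label{lifts}

\subsection{Lifts of potentially semi-stable representations}
\label{known}

The first part of the next theorem is due to Tate (\cite[\S6]{Ser}). The second
is due to Wintenberger, Conrad and Patrikis (see \cite[\S3.2]{Pat}). Neither
requires a condition on $p$.

\begin{theo}
\label{tate}
\begin{enumerate}
\item We have $H^2(\Gamma_K,\Q/\Z)=0$. Hence every representation
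$\Gamma_K\to G(\F)$ lifts to $\tG(\F)$ after enlarging $\F$.
\item Every potentially semi-stable $\rho:\Gamma_K\to G(\Qpb)$ has a
potentially semi-stable lift $r:\Gamma_K\to\tG(\Qpb)$.
\end{enumerate}
\end{theo}

In (2), $r$ is potentially crystalline if and only if $\rho$ is, because $u$
kills no nonzero nilpotent element of the Lie algebra. If $\rho$ takes values
in $G(\Zpb)$ then $r$ takes values in $\tG(\Zpb)$, because $\nu r$ is integral
and $(u,\nu)$ is finite. Two potentially semi-stable lifts of $\rho$ define a de
Rham representation with values in $\tG\times_G\tG\simeq\tG\times S$. So they
differ by a de Rham character with values in $S$.

A de Rham character with values in a split torus can be given any Hodge type
and any inertial type, by multiplying Lubin-Tate characters and characters of
finite order. These two invariants determine it up to an unramified character.
The Hodge types for $\tG$ lifting a given Hodge type for $G$ form one orbit
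under the Hodge types for $S$.

\subsection{Refined inertial types}
\label{refined}

Let $\Gg$ be the group of smooth characters $\O_K^\times\to S(\Qpb)$. It acts
by twisting on the inertial types for $\tG$. We use three finite subgroups:
\begin{itemize}
\item $\Gg_0=\Hom(k^\times,S(\Qpb))$, the elements of order prime to $p$;
\item $\Gg_\mu$, the characters with values in $\mu$;
\item $\Gg(t)$, the stabilizer of the inertial type $t$.
\end{itemize}
Applying $\nu$ shows that $\Gg(t)\subset\Gg_\mu$.

\begin{defi}
A refined type for $G$ is a $\Gg$-orbit $\theta$ of inertial types for $\tG$.
We say that $\theta$ lies above the inertial type $ut$ of $G$, where
$t\in\theta$. The refined type of a potentially semi-stable representation
$\rho:\Gamma_K\to G(\Qpb)$ is the set of inertial types of its potentially
semi-stable lifts.
\end{defi}

This last set is a single orbit by Paragraph \ref{known}.

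\begin{prop}
\label{count}
Let $t$ be an inertial type for $\tG$. The number of refined types above
$\tau=ut$ is $\#\Gg(t)$.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the group of all smooth characters $I_K\to S(\Qpb)$,
written additively, with its Frobenius action $F$. The kernel of $F-1$ is
$\Gg$. Moreover $F-1$ is surjective, since $H^1(\widehat\Z,H^1(I_K,\Q/\Z))$
embeds in $H^2(\Gamma_K,\Q/\Z)=0$. The stabilizer $\mathcal A(t)$ of the
conjugacy class of $t$ is $F$-stable. It is finite, since its elements have
values in $\mu$ and are trivial on $\ker t$.

Up to conjugacy, the smooth lifts of $\tau$ are the $t\otimes\beta$ with
$\beta\in\mathcal A/\mathcal A(t)$. Such a lift extends to $W_K$ exactly when
it is conjugate to its Frobenius transform, that is, when
$(F-1)\beta\in\mathcal A(t)$. Thus $F-1$ identifies the set of refined types
above $\tau$ with $\mathcal A(t)/(F-1)\mathcal A(t)$. This group has the same
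order as $\mathcal A(t)^F=\Gg(t)$.
\end{proof}

\begin{rema}
\label{correction}
Let $p$ be odd, let $\beta$ be a character of $I_K$ of order $2(q-1)$, and let
$\eta=\beta^{q-1}$. The inertial types $t=1\oplus\eta$ and
$t'=t\otimes\beta=\beta\oplus\beta^q$ have the same image in $\PGL_2$. They
define different refined types, as $\beta$ does not extend to $W_K$. So a
projective representation with a lift of type $t'$ has no lift of type $t$,
contrary to \cite[Theorem 3.3.7]{DR}. The corresponding representations of
$\GL_2(\O_K)$ have dimensions $q+1$ and $q-1$, so the representation of
$\SL_2(\O_K)$ in \cite[Definition 5.2.6]{DR} also depends on the refined type.

The determinant does not always separate refined types. If $q\equiv3\bmod4$,
the determinants of $t\oplus t$ and $t'\oplus t'$ differ by $\beta^4$, which is
the fourth power of a character of $k^\times$. The results of \cite{DR} should
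therefore be read with a refined type in place of $\tau$.
\end{rema}

\subsection{Lifts with prescribed invariants}

From now on we fix $\ov r:\Gamma_K\to\tG(\F)$ and set $\ov\rho=u\ov r$.

\begin{defi}
Let $\ell$ be a Hodge type and $t$ an inertial type for $\tG$. A character
$\psi:\Gamma_K\to S'(\Zpb)$ fits $(\ell,t)$ if it reduces to $\nu\ov r$ and is
de Rham with Hodge type $\nu\ell$ and inertial type $\nu t$. The pair
$(\ell,t)$ is compatible if such a $\psi$ exists.
\end{defi}

\begin{lemm}
\label{fit}
Suppose that $\psi$ fits $(\ell,t)$.
\begin{enumerate}
\item The characters that fit $(\ell,t)$ are the $\psi\cdot\unr(\nu z)$, where
$z\in S(\Zpb)$ has trivial reduction.
\item For $\alpha\in\Gg_0$, the pair $(\ell,t\otimes\alpha)$ is compatible if
and only if $\alpha\in\Gg_\mu$.
\end{enumerate}
\end{lemm}

\begin{proof}
Two characters that fit $(\ell,t)$ differ by $\unr(z')$, where
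$z'\in S'(\Zpb)$ has trivial reduction. Take a preimage of $z'$ in $S(\Zpb)$
and divide it by the Teichmüller lift of its reduction, which lies in $\mu$.
This gives (1). In (2), if $\psi'$ fits $(\ell,t\otimes\alpha)$, then
$\psi'/\psi$ restricts to $\nu\alpha$ on $I_K$. So $\nu\alpha$ has trivial
reduction and order prime to $p$, hence is trivial. The converse is clear.
\end{proof}

\begin{prop}
\label{lift}
Let $\rho$ be a $\star$-deformation of $\ov\rho$ to $\Zpb$, with Hodge type
$\lambda$ and refined type $\theta$. Let $\ell$ be a lift of $\lambda$ and let
$t\in\theta$. There exists $\alpha\in\Gg_0$ such that $(\ell,t\otimes\alpha)$
is compatible and the following holds. For every $\psi$ that fits this pair,
$\rho$ lifts to a $\star$-deformation $r$ of $\ov r$ with Hodge type $\ell$,
inertial type $t\otimes\alpha$ and $\nu r=\psi$.
\end{prop}

\begin{proof}
By Paragraph \ref{known}, $\rho$ has an integral $\star$-lift with Hodge type
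$\ell$ and inertial type $t$. Its reduction differs from $\ov r$ by a character
with values in $S(\ov\F_p)$. Twisting by a Teichmüller lift, we obtain a
deformation $r$ of $\ov r$ with inertial type $t\otimes\alpha$ for some
$\alpha\in\Gg_0$. Then $\nu r$ fits $(\ell,t\otimes\alpha)$. By Lemma
\ref{fit}(1), an unramified twist with trivial reduction makes $\nu r$ equal to
$\psi$.
\end{proof}

\section{Potentially semi-stable deformation rings for central quotients}
\label{defrings}

\subsection{Universal deformation rings}

Let $R$ and $\tR$ be the universal deformation rings of $\ov\rho$ and $\ov r$.
For a lift $\psi:\Gamma_K\to S'(\O)$ of $\nu\ov r$, let $\tR^\psi$ be the
quotient of $\tR$ defined by $\nu r=\psi$.

Let $\Delta$ be the $p$-part of the finite group $X^*(\mu)\otimes K^\times$,
and let $H=\spec\O[\Delta]$. If $A$ is a complete local $\O$-algebra, then by
class field theory $H(A)$ is the group of characters $\Gamma_K\to\mu(A)$ with
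trivial reduction. So $H$ acts on $\tR^\psi$ by twisting. As $H$ is
diagonalizable, this action is a grading of $\tR^\psi$ by $\Delta$. We write
$R_0$ for the part of degree zero, which is the ring of invariants.

\begin{prop}
\label{torsor}
The ring $\tR^\psi$ is free of rank $\#\Delta$ over $R_0$. The extension is
étale after inverting $p$, and radicial modulo $\varpi$. The image of
$R\to\tR^\psi$ is $R_0$.
\end{prop}

\begin{proof}
Let $x\in X^*(\mu)$ and $\gamma\in\Gamma_K$. The map $z\mapsto z\ov r(\gamma)$
is a $\mu$-equivariant closed immersion $\mu_\F\to\tG$. So $x$ extends to a
regular function $h$ on $\tG$ with $h(zg)=x(z)h(g)$ for $z\in\mu$, and
$h(\ov r(\gamma))=1$. Then $h(r^{\mathrm{univ}}(\gamma))$ is a unit of
$\tR^\psi$, homogeneous of degree $x\otimes\gamma$. These degrees generate
$\Delta$, so there is a homogeneous unit in each degree. Write
$\Delta=\prod_i\Z/d_i\Z$ and choose homogeneous units $y_i$ whose degrees are
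the standard generators. Then
\[
\tR^\psi\simeq R_0[Y_i]/(Y_i^{d_i}-y_i^{d_i}).
\]
As the $d_i$ are powers of $p$, this proves the first two assertions. It also
shows that $R_0$ is complete, local and Noetherian, with residue field $\F$.

The image of $R$ lies in $R_0$. To prove equality, it suffices to show that two
$\O$-algebra maps $b_1,b_2:R_0\to A=\F[\varepsilon]/(\varepsilon^2)$ that agree
on $R$ are equal. The ring
\[
A'=(\tR^\psi\otimes_{R_0,b_1}A)\otimes_A(\tR^\psi\otimes_{R_0,b_2}A)
\]
is finite free over $A$, and local with residue field $\F$. The two maps
$\tR^\psi\to A'$ give deformations of $\ov r$ with the same image in
$G\times S'$. They differ by an element of $H(A')$, so the two maps agree on
$R_0$. Since $A\to A'$ is injective, $b_1=b_2$.
\end{proof}

\subsection{Comparison of potentially semi-stable deformation rings}

\subsubsection{Definitions}

By a point of a deformation ring we mean a $\Qpb$-point. Generic fibers are
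Jacobson, so a reduced and $p$-torsion free quotient is determined by its
points.

Let $\lambda$ be a Hodge type and $\tau$ an inertial type for $G$. By
\cite{Bal} and \cite[\S3.3]{BG}, there is a reduced and $p$-torsion free
quotient $R^\star(\lambda,\tau,\ov\rho)$ of $R$ whose points are the
$\star$-deformations of type $(\lambda,\tau)$. If it is nonzero, it is
equidimensional, of a dimension that depends only on $\lambda$ and is the same
for all regular $\lambda$. We write $\tR^\star(\ell,t,\ov r)$ for the analogous
quotient of $\tR$. Its largest reduced and $p$-torsion free quotient on which
$\nu r=\psi$ is denoted by $\tR^{\star,\psi}(\ell,t,\ov r)$.

\subsubsection{The comparison}

\begin{theo}
\label{rings}
Let $\lambda$ be a Hodge type for $G$, with a lift $\ell$, and let $\theta$ be
a refined type. There is a reduced and $p$-torsion free quotient
$R^\star(\lambda,\theta,\ov\rho)$ of $R$ whose points are the
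$\star$-deformations with Hodge type $\lambda$ and refined type $\theta$. It is
zero unless $(\ell,t)$ is compatible for some $t\in\theta$.

Fix such a $t$, and a character $\psi$ that fits $(\ell,t)$. For
$\alpha\in\Gg_\mu/\Gg(t)$ set
$B_\alpha=\tR^{\star,\psi}(\ell,t\otimes\alpha,\ov r)$, and let $B$ be the
image of $\tR^\psi$ in $\prod_\alpha B_\alpha$. Then:
\begin{enumerate}
\item $B[1/p]=\prod_\alpha B_\alpha[1/p]$.
\item $B=\tR^\psi\otimes_RR^\star(\lambda,\theta,\ov\rho)$.
\item $B$ is free of rank $\#\Delta$ over $R^\star(\lambda,\theta,\ov\rho)$,
étale over it after inverting $p$, and
\[
R^\star(\lambda,\theta,\ov\rho)=B^H .
\]
\end{enumerate}
\end{theo}

\begin{proof}
If no pair $(\ell,t)$ with $t\in\theta$ is compatible, there are no such
deformations by Proposition \ref{lift}. So fix $t$ and $\psi$ as in the
statement. The types $t\otimes\alpha$ are pairwise distinct. Hence the ideals
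defining the $B_\alpha$ are pairwise coprime after inverting $p$, which gives
(1).

Let $R'$ be the image of $R$ in $B$. It is a reduced and $p$-torsion free
quotient of $R_0$. As $B$ is finite over $R'$, the points of $R'$ are the
images of the points of the $B_\alpha$. All of them are $\star$-deformations of
type $(\lambda,\theta)$. Every such deformation occurs, by Proposition
\ref{lift} and Lemma \ref{fit}(2). Thus $R'$ is the required ring
$R^\star(\lambda,\theta,\ov\rho)$.

Let $B'=\tR^\psi\otimes_RR'=\tR^\psi\otimes_{R_0}R'$, which surjects onto $B$.
By Proposition \ref{torsor}, $B'$ has all the properties listed in (3). In
particular it is reduced and $p$-torsion free. It remains to see that each
point $r$ of $B'$ is a point of $B$. We have $ur=ur'$ for a point $r'$ of some
$B_\alpha$, and $\nu r=\nu r'$. So $r=r'\otimes\chi$ for a character
$\chi:\Gamma_K\to\mu(\Qpb)$. As $\chi$ has finite order, $r$ is a point of
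$B_{\alpha'}$ with $\alpha'=\alpha\chi_{|I_K}$.
\end{proof}

\begin{coro}
\label{unrefined}
For every inertial type $\tau$ for $G$ we have
\[
R^\star(\lambda,\tau,\ov\rho)[1/p]=
\prod_{\theta\text{ above }\tau}R^\star(\lambda,\theta,\ov\rho)[1/p].
\]
The nonzero rings among the $R^\star(\lambda,\theta,\ov\rho)$ and the
$B_\alpha$ are equidimensional, of the same dimension as
$R^\star(\lambda,\tau,\ov\rho)$.
\end{coro}

\begin{proof}
The product is finite by Proposition \ref{count}. All the rings are reduced,
and the points of the factors partition the points of the left hand side. This
gives the equality, and shows that each $R^\star(\lambda,\theta,\ov\rho)$
defines a union of irreducible components. Finally $B$ is finite free over this
ring, and $B_\alpha$ defines a union of components of $\spec B$.
\end{proof}

\subsection{Application to cycles}

\subsubsection{Definitions}

We use the language of cycles of \cite[\S2.2]{EG14}. A cycle on an
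$\F$-scheme is identified with its pullback to any finite extension of $\F$, so
that the cycles below do not depend on $E$.

Let $X=\spec R/\varpi$ and $\tX=\spec\tR^\psi/\varpi$. The closed subscheme
$\tX$ of $\spec\tR/\varpi$ is defined by $\nu r=\nu\ov r$, so it does not
depend on $\psi$. By Proposition \ref{torsor} the natural map
\[
f:\tX\longrightarrow X
\]
is finite and injective on points. Hence the pushforward $f_*$ is injective on
cycles. We set
\[
Z^\star(\lambda,\theta)=Z(R^\star(\lambda,\theta,\ov\rho)/\varpi),\qquad
\tZ^\star(\ell,t)=Z(\tR^{\star,\psi}(\ell,t,\ov r)/\varpi),
\]
where $\psi$ fits $(\ell,t)$. If $(\ell,t)$ is not compatible we set
$\tZ^\star(\ell,t)=0$.

Twisting by a character $\Gamma_K\to S(\O)$ with trivial reduction is an
automorphism of $\tR$ which is the identity modulo $\varpi$. With Lemma
\ref{fit}(1), this shows that $\tZ^\star(\ell,t)$ does not depend on $\psi$. It
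also shows that
\begin{equation}
\label{wild}
\tZ^\star(\ell,t\otimes\alpha)=\tZ^\star(\ell,t)
\quad\text{if $\alpha\in\Gg$ has $p$-power order,}
\end{equation}
since such an $\alpha$ extends to a character of $\Gamma_K$ of $p$-power order.

\subsubsection{Comparison of the cycles}

\begin{theo}
\label{cycles}
Let $\lambda$ be a Hodge type and $\theta$ a refined type for $G$. For any lift
$\ell$ of $\lambda$ and any $t\in\theta$, we have an equality of cycles on $X$:
\[
p^a\cdot\#\Gg(t)\cdot Z^\star(\lambda,\theta)=
\sum_{\alpha\in\Gg_0}f_*\tZ^\star(\ell,t\otimes\alpha).
\]
Moreover $Z(R^\star(\lambda,\tau,\ov\rho)/\varpi)$ is the sum of the
$Z^\star(\lambda,\theta)$ for $\theta$ above $\tau$.
\end{theo}

\begin{proof}
If none of the pairs $(\ell,t\otimes\alpha)$ with $\alpha\in\Gg_0$ is
compatible, both sides vanish by Proposition \ref{lift}. Otherwise we may assume
that $(\ell,t)$ is compatible, since neither side changes when $t$ is twisted by
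$\Gg_0$.

The cycle of the special fiber of a finite $p$-torsion free module depends only
on its lengths at the generic points, and is additive in them
(\cite[Proposition 2.2.13]{EG14}). With Corollary \ref{unrefined} this gives
the last assertion. We now apply the same fact to the
$R^\star(\lambda,\theta,\ov\rho)$-module $\prod_\alpha B_\alpha$, which is
generically free of rank $\#\Delta$ by Theorem \ref{rings}. We get
\[
\#\Delta\cdot Z^\star(\lambda,\theta)=
\sum_{\alpha\in\Gg_\mu/\Gg(t)}f_*\tZ^\star(\ell,t\otimes\alpha).
\]
Write $\Gg_\mu=\Gg_{\mu,p}\times(\Gg_\mu\cap\Gg_0)$, where $\Gg_{\mu,p}$ is the
$p$-part. Multiplying by $\#\Gg(t)$ and using \eqref{wild}, we find
\[
\#\Delta\cdot\#\Gg(t)\cdot Z^\star(\lambda,\theta)=
\#\Gg_{\mu,p}\sum_{\alpha\in\Gg_\mu\cap\Gg_0}
f_*\tZ^\star(\ell,t\otimes\alpha).
\]
Since $K^\times\simeq\Z\times\O_K^\times$, we have
$\#\Delta=p^a\cdot\#\Gg_{\mu,p}$. By Lemma \ref{fit}(2), the remaining elements
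of $\Gg_0$ contribute zero.
\end{proof}

\subsubsection{Fixing the determinant}

The conjecture for $\GL_n$ is usually stated with no condition on the
determinant. The next lemma shows that this makes no difference, even when
$p\mid n$.

\begin{lemm}
\label{fixdet}
As $(\star,\ell,t)$ varies, the cycles $\tZ^\star(\ell,t)$ and the cycles
$Z(\tR^\star(\ell,t,\ov r)/\varpi)$ satisfy the same linear relations. A linear
combination of the former is effective if and only if the same combination of
the latter is.
\end{lemm}

\begin{proof}
Both cycles vanish if $(\ell,t)$ is not compatible. Otherwise let $\psi$ fit
$(\ell,t)$. Then $\tR^\star(\ell,t,\ov r)$ is a quotient of the ring
$\tR^{\psi,\mathrm{ur}}$ classifying the deformations for which $\nu r/\psi$ is
unramified. Let $\O[[\underline x]]$ be the ring of the formal completion of
$S$ at the identity of its special fiber. The rule
$(r,z)\mapsto r\otimes\unr(z)$ defines a map
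\[
g:\spec\tR^\psi[[\underline x]]\longrightarrow\spec\tR^{\psi,\mathrm{ur}} .
\]
It is a base change of the completion of the isogeny $S\to S'$. So it is finite,
faithfully flat, and étale after inverting $p$. The pullback of
$\tR^\star(\ell,t,\ov r)$ under $g$ is therefore reduced and $p$-torsion free.
Comparing points, it equals $\tR^{\star,\psi}(\ell,t,\ov r)[[\underline x]]$.
Hence
\[
g^*Z(\tR^\star(\ell,t,\ov r)/\varpi)=\mathrm{pr}^*\tZ^\star(\ell,t),
\]
where $\mathrm{pr}$ is the projection to $\spec\tR^\psi$. Modulo $\varpi$, the
maps $g$ and $\mathrm{pr}$ do not depend on $\psi$. They are faithfully flat,
so $g^*$ and $\mathrm{pr}^*$ are injective, and they preserve and detect
effectivity.
\end{proof}

\section{Types: from $\GL_n$ to $\SL_n$}
\label{types}

We identify $\Qpb$ with $\CC$. Until Paragraph \ref{corresp} we take
$\tG=\GL_n$ and $S=\Gm$. We set $\bK=\GL_n(\O_K)$, and $\bK_M=\bK\cap M$ for a
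standard Levi subgroup $M$ of $\GL_n(K)$. The multiplicity of an irreducible
representation $\sigma$ of a compact group in $\pi$ is $[\pi:\sigma]$. We
shorten $\sigma\otimes(\alpha\circ\det)$ to $\sigma\otimes\alpha$.

\subsection{Types for $\GL_n$}
\label{recall}

Through the local Langlands correspondence $\rec$, an inertial type $t$
corresponds to a Bernstein component $\Omega_t$ of $\GL_n(K)$. Write
$t=\bigoplus_{i=1}^ct_i^{\oplus e_i}$, where the $t_i$ are distinct
restrictions of irreducible representations of $W_K$. Let $M$ be the standard
Levi subgroup with blocks of sizes $e_i\dim t_i$, and let $\Omega_M$ be the
product of the components of the $t_i^{\oplus e_i}$. We use the following known
results.

\subsubsection*{Simple types}
Suppose that $c=1$. Then $\Omega_t$ has a simple type $(J,\kappa)$, attached to
a principal order $\mathfrak A\subset M_n(\O_K)$ whose period is determined by
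$t$. Two simple types for $\Omega_t$ attached to $\mathfrak A$ are conjugate
under $\mathfrak A^\times$ (\cite[(3.5.11), (5.7.1) and \S7.3]{BK93a}). The
twist of a simple type by a character of the determinant is a simple type
attached to the same order (\cite[Appendix]{BK93b}). Principal orders of the
same period in $M_n(\O_K)$ are $\bK$-conjugate. So
$\Sigma(t)=\Ind_J^{\bK}\kappa$ depends only on $t$, and
\begin{equation}
\label{simpletwist}
\Sigma(t\otimes\alpha)\simeq\Sigma(t)\otimes\alpha\qquad(\alpha\in\Gg).
\end{equation}

\subsubsection*{Covers}
For any $c$, we say that a type $(J,\kappa)$ for $\Omega_t$ is \emph{adapted}
if $J\subset\bK$ and if it is a cover of a type $(J_M,\kappa_M)$ for $\Omega_M$
such that
\[
\Ind_{J_M}^{\bK_M}\kappa_M\simeq\Sigma_M:=\boxtimes_i\,\Sigma(t_i^{\oplus e_i}).
\]
Being a cover implies the following, for every parabolic subgroup $P=MU$ with
opposite $M\ov U$ (\cite[\S\S7--8]{BK98}). We have $J_M=J\cap M$ and
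$J=(J\cap U)J_M(J\cap\ov U)$. The representation $\kappa$ extends $\kappa_M$
and is trivial on the two unipotent factors. For every smooth representation
$\pi$, with Jacquet module $\pi_U$,
\begin{equation}
\label{jacquet}
\Hom_J(\kappa,\pi)\simeq\Hom_{J_M}(\kappa_M,\pi_U).
\end{equation}
The semisimple types of \cite{BK99}, placed inside $\bK$ as in \cite[\S6]{SZ},
are adapted.

\subsubsection*{The types of Schneider and Zink}
For these semisimple types, $\Ind_J^{\bK}\kappa$ has irreducible constituents
$\sigma^{\crs}(t)$ and $\sigma^{\sst}(t)$ such that, for every generic
irreducible $\pi$,
\begin{equation}
\label{typeprop}
[\pi:\sigma^\star(t)]=
\begin{cases}
1&\text{if $\pi\in\Omega_t$, and $N=0$ on $\rec(\pi)$ in case $\star=\crs$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
If $c=1$, the irreducible constituents $\xi$ of $\Sigma(t)$ are indexed by the
partitions of $e_1$. Their multiplicities in the generic $\pi\in\Omega_t$,
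classified by the shape of the monodromy, form a unitriangular matrix. In
particular the functions $\pi\mapsto[\pi:\xi]$ are linearly independent. For
these facts see \cite[\S6]{SZ}, \cite[Theorem 3.7]{Sho} and
\cite[\S8.2]{EG23}.

\subsection{Twists of types}

Property \eqref{typeprop} does not always determine $\sigma^\star(t)$: it fails
to do so for $n=q=2$ (\cite[Appendix]{BM}). So compatibility with twists needs
a proof, even when $t\otimes\alpha\simeq t$.

\begin{prop}
\label{twist}
For all $\alpha\in\Gg$ we have
$\sigma^\star(t\otimes\alpha)\simeq\sigma^\star(t)\otimes\alpha$. The
stabilizer of $\sigma^\star(t)$ in $\Gg$ is $\Gg(t)$.
\end{prop}

We deduce this from a uniqueness statement.

\begin{lemm}
\label{unique}
Let $(J,\kappa)$ be an adapted type for $\Omega_t$, and let $\sigma$ be an
irreducible constituent of $\Ind_J^{\bK}\kappa$ that satisfies
\eqref{typeprop}. Then $\sigma$ depends only on $t$ and $\star$, up to
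isomorphism.
\end{lemm}

\begin{proof}
For $c=1$ this follows from the linear independence recalled above. In general,
conjugation by a permutation matrix allows us to fix the order of the blocks of
$M$. Choose $P=MU$ and set $\sigma_M=\boxtimes_i\,\sigma^\star(t_i^{\oplus e_i})$.
For a smooth representation $\xi$ of $\bK_M$, write
$I(\xi)=\Ind_{P\cap\bK}^{\bK}\xi$. There is an injective map, functorial in
$\xi$,
\begin{equation}
\label{phi}
\Hom_{J_M}(\kappa_M,\xi)\longrightarrow\Hom_J(\kappa,I(\xi)),\qquad
\varphi\longmapsto(v\mapsto\Phi_{\varphi,v}).
\end{equation}
Here $\Phi_{\varphi,v}$ is supported on $(P\cap\bK)J=(P\cap\bK)(J\cap\ov U)$
and has value $\varphi(\kappa(j)v)$ at $j\in J$. In particular it is constant,
equal to $\varphi(v)$, on $J\cap\ov U$.

Let $\pi_M\in\Omega_M$ be irreducible and generic, and let $\pi$ be its
parabolic induction. Since the $t_i$ are distinct, $\pi$ is irreducible and
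generic. For the same reason, the geometric lemma shows that $\pi_U$ has exactly
one subquotient in $\Omega_M$, an unramified twist of $\pi_M$. We have
$\pi_{|\bK}=I(\pi_M)$. So by \eqref{jacquet} the two sides of \eqref{phi} have
the same finite dimension for $\xi=\pi_M$. Therefore \eqref{phi} is bijective
for every irreducible summand $\xi$ of $\pi_{M|\bK_M}$. As $\sigma$ contains
$\kappa$, it can occur in such an $I(\xi)$ only if $\xi$ occurs in $\Sigma_M$.
Using \eqref{typeprop} for $M$ and for $\GL_n(K)$, we obtain
\[
[\pi_M:\sigma_M]=[\pi:\sigma]=
\sum_{\xi\subset\Sigma_M}[\pi_M:\xi]\,[I(\xi):\sigma].
\]
This holds for all generic $\pi_M$, so $[I(\sigma_M):\sigma]=1$ by linear
independence. We view $\sigma$ inside $I(\sigma_M)$. It contains $\kappa$, and
\eqref{phi} is bijective for $\xi=\sigma_M$. So $\sigma$ contains a function
$\Phi=\Phi_{\varphi,v}$ with $w=\varphi(v)\neq0$.

Now let $(J',\kappa',\sigma')$ be a second choice. It gives
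$\Phi'\in\sigma'\subset I(\sigma_M)$ and $w'\neq0$ in the same way. Fix an
invariant Hermitian product on $\sigma_M$, and give $I(\sigma_M)$ the $L^2$
product. By irreducibility there is $m\in\bK_M$ with
$\langle mw,w'\rangle\neq0$. The translate $m\Phi$ is supported on
$(P\cap\bK)\,m(J\cap\ov U)m^{-1}$, and equals $mw$ on $m(J\cap\ov U)m^{-1}$.
Hence
\[
\langle m\Phi,\Phi'\rangle=
\operatorname{vol}\Bigl((P\cap\bK)\bigl(m(J\cap\ov U)m^{-1}\cap J'\bigr)\Bigr)
\,\langle mw,w'\rangle\neq0 .
\]
The irreducible subrepresentations $\sigma$ and $\sigma'$ are not orthogonal, so
they are isomorphic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twist}]
Let $(J,\kappa)$ be the type used to define $\sigma^\star(t)$. By
\eqref{simpletwist}, $(J,\kappa\otimes\alpha)$ is an adapted type for
$\Omega_{t\otimes\alpha}$. Its induction contains
$\sigma^\star(t)\otimes\alpha$, which satisfies \eqref{typeprop} for
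$t\otimes\alpha$. So Lemma \ref{unique} gives the first assertion. The second
follows, since $\sigma^\star(t)$ determines $t$ by \eqref{typeprop}.
\end{proof}

\subsection{Restriction to $\SL_n$}

\begin{theo}
\label{multone}
The restriction of $\sigma^\star(t)$ to $\SL_n(\O_K)$ is the direct sum of
$\#\Gg(t)$ pairwise non-isomorphic irreducible representations.
\end{theo}

For the restriction from $\GL_n(K)$ to $\SL_n(K)$, multiplicity one comes from
the uniqueness of Whittaker models (\cite{GKn}, \cite{Tad}). That argument does
not apply directly, because $\Omega_t$ need not contain a representation fixed
by extensions of all the characters in $\Gg(t)$. We run it in a family over the
Bernstein center instead. This takes two lemmas.

We extend the elements of $\Gg(t)$ to $K^\times$ by making them trivial on a
fixed uniformizer. Then $\Gg(t)$ acts by twisting on the Bernstein center $\fZ$
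of $\Omega_t$. The supercuspidal representations of type $t_i$ form one orbit
under unramified twists, with stabilizer of some finite order $f_i$. This orbit
has a coordinate $x_i$, unique up to a scalar, which twisting by $\unr(z)$
multiplies by $z^{f_i}$. In these coordinates
\begin{equation}
\label{center}
\fZ=\bigotimes_{i=1}^c
\CC[x_{i,1}^{\pm1},\dots,x_{i,e_i}^{\pm1}]^{\mathfrak S_{e_i}} .
\end{equation}
This is the polynomial ring in the elementary symmetric functions, with the
elements $y_i=x_{i,1}\cdots x_{i,e_i}$ inverted. It is regular and factorial.

\begin{lemm}
\label{h1}
We have $H^1(\Gg(t),\fZ^\times/\CC^\times)=0$.
\end{lemm}

\begin{proof}
The $y_i$ form a $\Z$-basis of $\fZ^\times/\CC^\times$. An element of $\Gg(t)$
permutes the $t_i$, preserves the multiplicities $e_i$, and commutes with
unramified twists. So it permutes the coordinates $x_i$ up to scalars, and hence
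the $y_i$ up to scalars. Thus $\fZ^\times/\CC^\times$ is a permutation module.
By Shapiro's lemma, its $H^1$ is a sum of groups $\Hom(\Gg',\Z)$ with $\Gg'$
finite, and these vanish.
\end{proof}

Let $\Wh$ be the functor of coinvariants for a fixed generic character of the
upper unipotent subgroup of $\GL_n(K)$.

\begin{lemm}
\label{whittaker}
Let $V=\cInd_{\bK}^{\GL_n(K)}\sigma^\star(t)$. Then $\Wh(V)$ is a free
$\fZ$-module of rank one.
\end{lemm}

\begin{proof}
Let $(L,\pi_L)$ be a supercuspidal pair defining $\Omega_t$. Let
$\Lambda=\CC[L/L^0]$, where $L^0$ is generated by the compact subgroups of $L$.
The parabolic induction $\Pi$ of $\pi_L\otimes\Lambda$ is Bernstein's
projective generator of the block of $\Omega_t$, and $\fZ$ acts on it through a
finite inclusion $\fZ\subset\Lambda$ (\cite[VI.10]{Ren}). Both rings are
regular, so $\Lambda$ is projective over $\fZ$. The functor $\Wh$ commutes with
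parabolic induction (\cite{BZ}), so $\Wh(\Pi)\simeq\Lambda$.

The representation $V$ is a direct summand of the compact induction of a type
for $\Omega_t$. It is therefore a finitely generated projective object of the
block, hence a direct summand of $\Pi^b$ for some $b$. So $\Wh(V)$ is finitely
generated and projective over $\fZ$.

To find its rank, let $\m$ be a sufficiently general maximal ideal of $\fZ$.
Then $\Lambda/\m\Lambda$ is reduced, and $\Pi/\m\Pi$ is a direct sum of copies
of one generic irreducible representation $\pi$, for which $N=0$. The same holds
for the summand $V/\m V$. The number of copies in $V/\m V$ is
$\dim\Hom(V,\pi)=[\pi:\sigma^\star(t)]=1$. So $\Wh(V)/\m\Wh(V)=\Wh(\pi)$ is a
line. Thus $\Wh(V)$ is invertible, and it is free because $\fZ$ is factorial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multone}]
Write $\sigma=\sigma^\star(t)$. Decompose $\End_{\SL_n(\O_K)}(\sigma)$ under
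the conjugation action of $\bK/\SL_n(\O_K)=\O_K^\times$. By Schur's lemma and
Proposition \ref{twist}, it has a basis $(A_\alpha)_{\alpha\in\Gg(t)}$ of
invertible operators such that
\[
A_\alpha\sigma(g)=\alpha(\det g)\,\sigma(g)A_\alpha\quad(g\in\bK),\qquad
A_\alpha A_\beta=\epsilon(\alpha,\beta)A_{\alpha\beta},
\]
with $\epsilon(\alpha,\beta)\in\CC^\times$. We have to show that this algebra is
commutative, that is, that $\epsilon$ is symmetric.

View $V$ as a space of functions $\Phi:\GL_n(K)\to\sigma$, and define operators
on $V$ by
\[
(\widehat A_\alpha\Phi)(g)=\alpha(\det g)^{-1}A_\alpha\Phi(g).
\]
They satisfy $\widehat A_\alpha\widehat A_\beta=\epsilon(\alpha,\beta)\widehat
A_{\alpha\beta}$, and $\widehat A_\alpha$ is an isomorphism from $V$ to
$V\otimes\alpha$. So it commutes with the unipotent subgroup and acts on
$\Wh(V)$. This action is semilinear for the twisting action
$z\mapsto{}^\alpha z$ on $\fZ$.

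Let $w$ be a basis of $\Wh(V)$, and write $\widehat A_\alpha w=z_\alpha w$ with
$z_\alpha\in\fZ^\times$. Then
\[
z_\alpha\cdot{}^\alpha z_\beta=\epsilon(\alpha,\beta)\,z_{\alpha\beta}.
\]
So $(z_\alpha)$ is a $1$-cocycle with values in $\fZ^\times/\CC^\times$. By
Lemma \ref{h1} there is $z\in\fZ^\times$ with
${}^\alpha z\cdot z_\alpha\in\CC^\times z$ for all $\alpha$. The line $\CC zw$
is then stable under all the $\widehat A_\alpha$. Invertible operators on a line
commute, so $\epsilon(\alpha,\beta)=\epsilon(\beta,\alpha)$.
\end{proof}

\subsection{The inertial correspondence}
\label{corresp}

Now let $\tG=\prod_j\GL_{n_j}$, with $S$ any central subtorus. The dual groups
form an exact sequence $1\to G^\vee\to\tG^\vee\to S^\vee\to1$, which remains
exact on $\O_K$-points and on $k$-points. Here $\tG^\vee=\prod_j\GL_{n_j}$ and
$G^\vee\supset\prod_j\SL_{n_j}$. The group $\Gg$ is the group of smooth
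characters of $S^\vee(\O_K)$. For $t=(t^{(j)})_j$ we set
$\sigma^\star(t)=\boxtimes_j\,\sigma^\star(t^{(j)})$.

The groups $G$ obtained in this way include all split groups of type $A$ whose
center $T$ is a torus. Indeed, the map $\prod_j\mu_{n_j}\to T$ given by the
simply connected cover extends to $\prod_j\Gm$, and the resulting surjection
$\prod_j\GL_{n_j}\times T\to G$ has a torus as its kernel.

A Serre weight is an irreducible $\ov\F_p$-representation of $G^\vee(k)$ or
$\tG^\vee(k)$. A Serre weight of $\GL_n(k)$ remains irreducible on $\SL_n(k)$,
for all $p$, by the classification in terms of restricted highest weights (see
\cite[\S5.1]{DR}). So the Serre weights of $G^\vee(k)$ are exactly the
restrictions of those of $\tG^\vee(k)$. We write $\ov\sigma$ for the class of
the reduction modulo $p$ of $\sigma$ in the Grothendieck group.

\begin{theo}
\label{inertialLL}
Let $\theta$ be a refined type for $G$ and let $t\in\theta$. The restriction of
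$\sigma^\star(t)$ to $G^\vee(\O_K)$ depends only on $\theta$. It is the sum of
$\#\Gg(t)$ pairwise non-isomorphic irreducible representations, all conjugate
under $\tG^\vee(\O_K)$. Let $\sigma^\star(\theta)$ be any one of them.
\begin{enumerate}
\item Let $\pi$ be a generic irreducible representation of $\tG^\vee(K)$. Then
$[\pi:\sigma^\star(\theta)]=1$ if $\rec(\pi)_{|I_K}\in\theta$, with $N=0$ in
case $\star=\crs$. Otherwise $[\pi:\sigma^\star(\theta)]=0$.
\item We have $\Res\ov\sigma^\star(t)=\#\Gg(t)\cdot\ov\sigma^\star(\theta)$,
where $\Res$ is the restriction to $G^\vee(k)$.
\end{enumerate}
\end{theo}

\begin{proof}
Independence of $t$ follows from Proposition \ref{twist}. As in the previous
proof, $\End_{G^\vee(\O_K)}(\sigma^\star(t))$ has dimension $\#\Gg(t)$. It lies
in the commutant of $\prod_j\SL_{n_j}(\O_K)$, which is commutative by Theorem
\ref{multone}. This gives the decomposition, and the constituents are conjugate
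by Clifford theory.

The quotient $S^\vee(\O_K)$ is abelian. So the irreducible representations of
$\tG^\vee(\O_K)$ containing $\sigma^\star(\theta)$ are the twists of
$\sigma^\star(t)$, that is, the $\sigma^\star(t')$ for $t'\in\theta$. These are
pairwise distinct and each contains $\sigma^\star(\theta)$ once. Hence
$[\pi:\sigma^\star(\theta)]=\sum_{t'\in\theta}[\pi:\sigma^\star(t')]$, and (1)
follows from \eqref{typeprop}.

Serre weights of $G^\vee(k)$ extend to $\tG^\vee(k)$, so they are fixed by
conjugation. Hence all the constituents have the same reduction, which gives
(2).
\end{proof}

The $L$-packets of $\SL_n(K)$ are the sets of constituents of the restrictions
of irreducible representations of $\GL_n(K)$ (\cite{GKn}). So (1) says that
$\sigma^\star(\theta)$ occurs exactly once in each generic $L$-packet with the
prescribed inertial data, and in no other generic $L$-packet. Theorem
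\ref{multone} also shows that, for the Schneider-Zink types, the multiplicity
$m$ of \cite[Proposition 5.2.4]{DR} is always $1$.

\section{Breuil-Mézard conjectures at every prime}
\label{BM}

\subsection{A transfer formula}

In this paragraph $\tG$ is again an arbitrary split reductive group. Reduction
modulo $p$ identifies $\Gg_0$ with the group of $\ov\F_p$-characters of
$S^\vee(k)=\tG^\vee(k)/G^\vee(k)$. We write $\Ind$ and $\Res$ for induction and
restriction between $G^\vee(k)$ and $\tG^\vee(k)$.

\begin{prop}
\label{transfer}
Let $\ell$ be a lift of $\lambda$ and let $t\in\theta$. Let $\widetilde\cc$ be
an additive map from the Grothendieck group of $\ov\F_p$-representations of
$\tG^\vee(k)$ to the cycles on $\tX$. Suppose that an element $V$ of this group
satisfies
$\tZ^\star(\ell,t\otimes\alpha)=\widetilde\cc(V\otimes\ov\alpha)$ for all
$\alpha\in\Gg_0$. Then
\[
p^a\cdot\#\Gg(t)\cdot Z^\star(\lambda,\theta)=f_*\widetilde\cc(\Ind\Res V).
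\]
\end{prop}

\begin{proof}
The group $S^\vee(k)$ is abelian of order prime to $p$, so
$\Ind\Res V=\sum_{\alpha\in\Gg_0}V\otimes\ov\alpha$. Now apply Theorem
\ref{cycles}.
\end{proof}

\subsection{Geometric Breuil-Mézard for groups of type $A$}

\subsubsection{Conjecture}

We return to $\tG=\prod_j\GL_{n_j}$. For a regular Hodge type $\ell$, let
$\sigma(\ell)$ be the algebraic representation of $\tG^\vee(\O_K)$ with highest
weight $\ell_\iota-\delta$ at each embedding $\iota$ of $K$. Here $\delta$ is
$(n_j-1,\dots,1,0)$ on the $j$-th factor. The restriction of $\sigma(\ell)$ to
$G^\vee(\O_K)$ depends only on $\lambda=u\ell$, and we call it
$\sigma(\lambda)$. We set
\[
\sigma^\star(\ell,t)=\sigma(\ell)\otimes\sigma^\star(t),\qquad
\sigma^\star(\lambda,\theta)=\sigma(\lambda)\otimes\sigma^\star(\theta).
\]
For a Serre weight $s$ of $G^\vee(k)$, let $m^\star_{\lambda,\theta}(s)$ be its
multiplicity in $\ov\sigma^\star(\lambda,\theta)$. By Theorem
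\ref{inertialLL}(2), it does not depend on the choice of the constituent
$\sigma^\star(\theta)$.

\begin{conj}
\label{conj}
There exist cycles $\cc_s(\ov\rho)$ on $X$, indexed by the Serre weights of
$G^\vee(k)$, such that
\[
Z(R^\star(\lambda,\theta,\ov\rho)/\varpi)=
\sum_sm^\star_{\lambda,\theta}(s)\,\cc_s(\ov\rho)
\]
for all regular Hodge types $\lambda$, all refined types $\theta$, and
$\star\in\{\crs,\sst\}$.
\end{conj}

For $\tG=\GL_n$ and $S=1$ this is the usual conjecture (\cite[\S4.2]{EG14},
\cite[\S\S8.2--8.3]{EG23}). For $G=\PGL_n$ with $p\nmid n$, its crystalline
part is \cite[Conjecture 5.4.1]{DR}, corrected as in Remark \ref{correction}.
By Theorem \ref{cycles}, the formula for an inertial type $\tau$ is obtained by
summing over the refined types above $\tau$.

The classes $\ov\sigma(\ell)$ generate the Grothendieck group of $\tG^\vee(k)$
over $\Z$ (\cite[Lemma 4.1.1]{EG14}). So the classes
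$\ov\sigma(\lambda)=\ov\sigma^{\crs}(\lambda,\mathbf 1)$ generate that of
$G^\vee(k)$, where $\mathbf 1$ is the orbit of the trivial type. Hence the
cycles $\cc_s(\ov\rho)$ are unique if they exist. They exist if and only if
every linear relation among the $\ov\sigma^\star(\lambda,\theta)$ is satisfied
by the $Z^\star(\lambda,\theta)$.

\subsubsection{Statement of the result}

\begin{theo}
\label{main}
Let $p$ be any prime, let $\tG=\prod_j\GL_{n_j}$ and let $G=\tG/S$. Let
$\ov\rho:\Gamma_K\to G(\F)$ be a representation and let $\ov r=(\ov r_j)_j$ be
any lift of it.
\begin{enumerate}
\item Suppose that Conjecture \ref{conj} holds for each $\ov r_j$. Then it
holds for $\ov\rho$, with
\[
\cc_s(\ov\rho)=\frac1{p^a}\sum_{\tilde s\,:\,\Res\tilde s=s}
f_*\widetilde\cc(\tilde s).
\]
Here $\tilde s$ runs through Serre weights of $\tG^\vee(k)$, and
$\widetilde\cc(\tilde s)$ is the Breuil-Mézard cycle of $\ov r$ on $\tX$. The
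cycles $\cc_s(\ov\rho)$ have integer coefficients. They are effective if the
cycles of the $\ov r_j$ are.
\item Suppose that $\tG=\GL_n$, $G=\PGL_n$ and $\gcd(n,q-1)=1$. If Conjecture
\ref{conj} holds for $\ov\rho$, then it holds for $\ov r$.
\end{enumerate}
Both statements remain true if the conjecture is restricted to $\star=\crs$
throughout.
\end{theo}

\subsubsection{Proof of Theorem \ref{main}}

\begin{proof}
We prove (1). The ring $\tR^\star(\ell,t,\ov r)$ is the completed tensor product
of the rings of the $\ov r_j$. The cycle of its special fiber is the product of
their cycles (\cite[\S2.2]{EG14}). Types and Serre weights are external tensor
products. So the conjecture holds for $\ov r$. By Lemma \ref{fixdet}, there is
then a unique additive map $\widetilde\cc$, with values in the cycles on $\tX$,
such that
\[
\widetilde\cc(\ov\sigma^\star(\ell,t))=\tZ^\star(\ell,t)
\]
for all $(\star,\ell,t)$ with $\ell$ regular. By the same lemma, it sends Serre
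weights to effective cycles if the cycles of the $\ov r_j$ are effective.

Set $\cc=p^{-a}f_*\circ\widetilde\cc\circ\Ind$. A priori its values are cycles
with rational coefficients. For a Serre weight $s$ of $G^\vee(k)$, $\Ind s$ is
the sum of the extensions of $s$ to $\tG^\vee(k)$. So $\cc(s)$ is the cycle in
the statement.

Let $(\lambda,\theta)$ be given, and choose lifts $(\ell,t)$. By Proposition
\ref{twist}, the class $V=\ov\sigma^\star(\ell,t)$ satisfies the hypothesis of
Proposition \ref{transfer}. By Theorem \ref{inertialLL}(2), we have
$\Res V=\#\Gg(t)\cdot\ov\sigma^\star(\lambda,\theta)$. The factor $\#\Gg(t)$
thus appears on both sides in Proposition \ref{transfer}, and we get
\[
Z^\star(\lambda,\theta)=\cc(\ov\sigma^\star(\lambda,\theta)).
\]
This is the required identity. The left hand sides are integral, and the
classes $\ov\sigma^{\crs}(\lambda,\mathbf 1)$ generate the Grothendieck group
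over $\Z$. So all the values of $\cc$ are integral.

We prove (2). Let $\cc$ be the additive map given by the conjecture for
$\ov\rho$. Consider a relation
\[
\sum_ib_i\,\ov\sigma^{\star_i}(\ell_i,t_i)=0 .
\]
By Lemma \ref{fixdet}, it suffices to show that
$\sum_ib_i\tZ^{\star_i}(\ell_i,t_i)=0$. Up to a fixed character coming from
$\delta$, the central character of $\sigma^\star(\ell,t)$ is the restriction to
$\O_K^\times$ of any de Rham character of type $(\det\ell,\det t)$. So
$(\ell,t)$ is compatible exactly when $k^\times$ acts on
$\ov\sigma^\star(\ell,t)$ by one particular character, determined by
$\det\ov r$. The compatible terms therefore form a relation by themselves, and
the other terms have zero cycle. So we may assume that all the pairs are
compatible.

The hypothesis on $n$ means that $\Gg_\mu\cap\Gg_0=1$. For a compatible pair,
Lemma \ref{fit}(2) then leaves a single term in Theorem \ref{cycles}. With
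Theorem \ref{inertialLL}(2) this gives
\[
f_*\tZ^\star(\ell,t)=p^a\cdot\#\Gg(t)\cdot Z^\star(\lambda,\theta)
=p^a\,\cc(\Res\ov\sigma^\star(\ell,t)).
\]
Hence $f_*\sum_ib_i\tZ^{\star_i}(\ell_i,t_i)=0$, and we conclude because $f_*$
is injective.

The same proofs apply when only $\star=\crs$ is allowed.
\end{proof}

\begin{rema}
If $\gcd(n,q-1)>1$, the cycles for $\PGL_n$ only see the sums
$\sum_{\alpha\in\Gg_0}\tZ^\star(\ell,t\otimes\alpha)$, which can have several
nonzero terms. We do not know whether (2) holds in that case.
\end{rema}

\subsection{The case of $\Q_p$}

\begin{theo}
\label{Qp}
Let $K=\Q_p$, with $p$ any prime. Conjecture \ref{conj} holds for every
$\ov\rho:\Gamma_{\Q_p}\to\PGL_2(\ov\F_p)$. More generally it holds whenever all
the $n_j$ are at most $2$.
\end{theo}

\begin{proof}
By Theorem \ref{tate}, $\ov\rho$ has a lift. The conjecture for $\GL_1$ is
immediate from class field theory. The conjecture for $\GL_2$ over $\Q_p$ is
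known for all $p$ and all residual representations, by work that includes
\cite{Kis09}, \cite{Pas15}, \cite{HT}, \cite{Tun1} and, for $p=2$,
\cite{Pas16} and \cite{Tun2}. See \cite[\S\S8.3 and 8.5]{EG23} for the form
used here. So Theorem \ref{main}(1) applies.
\end{proof}

\begin{rema}
Here is an example with $p\mid\#\Gg(t)$. Take $G=\PGL_2$ and $K=\Q_2$, and
record a Hodge type by the difference of its two weights. The Serre weights are
the trivial and the standard representations of $\SL_2(\F_2)$. Their cycles are
$Z^{\crs}(1,\mathbf 1)$ and $Z^{\crs}(2,\mathbf 1)$. Let $\eta$ be the
character of $\Z_2^\times$ of conductor $4$, and let $\theta$ be the orbit of
$t=1\oplus\eta$. Then $\Gg(t)=\{1,\eta\}$. The type $\sigma^{\crs}(t)$ is
induced from a character of the pro-$2$ group of matrices that are upper
triangular modulo $4$. It has dimension $6$, and its reduction contains each
Serre weight twice. So $\sigma^{\crs}(\theta)$ has dimension $3$, and for every
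$\ov\rho$ we have
\[
Z^{\crs}(1,\theta)=Z^{\crs}(1,\mathbf 1)+Z^{\crs}(2,\mathbf 1).
\]
\end{rema}

\end{document}
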